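\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Large deviation principles for expanding Thurston maps]{A short proof of the large deviation principles\\ for expanding Thurston maps}
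\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37F10; Secondary: 37A50, 37A35, 37D35}
\keywords{expanding Thurston map, large deviation principle, topological pressure, entropy density, upper semi-continuity}

\begin{abstract}
Z.~Li and X.~Shi established level-2 large deviation principles for the Birkhoff averages, periodic points, and iterated preimages of an arbitrary expanding Thurston map, although its entropy map need not be upper semi-continuous. We give a short proof, based on the exponential shrinking of tiles, the classical theory of the full shift, and the G\"artner--Ellis theorem. Their theorems on entropy density and upper semi-continuity are then deduced with the help of the large deviation bounds. We also compute the rate function explicitly, and we correct a supplementary assertion about convex open sets.
\end{abstract}

\maketitle
\tableofcontents

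\section{Introduction}

Thurston maps are topological models of postcritically-finite rational maps. The expanding ones were studied by M.~Bonk and D.~Meyer \cite{BM17} and by P.~Ha\"issinsky and K.~M.~Pilgrim \cite{HP09}, who attached to them a class of metrics called visual metrics. In contrast with the rational case, an expanding Thurston map can have periodic critical points.

Z.~Li \cite{Li18} showed that every potential that is H\"older continuous in a visual metric has a unique equilibrium state. In \cite{Li15} he obtained level-2 large deviation principles when no critical point is periodic. The tool was a theorem of Y.~Kifer \cite{Kif90}, in the form given by H.~Comman and J.~Rivera-Letelier \cite{CRL11}, which assumes that the entropy map is upper semi-continuous.

Z.~Li and X.~Shi \cite{LS24a} showed that this assumption fails whenever a critical point is periodic, and that the large deviation principles hold nevertheless. Their proof rests on the thermodynamic formalism for subsystems \cite{LSZ23,LS24b}, on Jordan curves invariant under an iterate, and on entropy density. The lower and upper bounds are established separately for each of three distributions, first for an iterate and then for the map itself.

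We show that Kifer's method still applies. Upper semi-continuity enters that method in two places: it turns uniqueness of equilibrium states into differentiability of the pressure, and it identifies the Legendre transform of the pressure. Differentiability can be imported from the full shift instead. The Legendre transform is always the regularized free energy, which is the rate function of \cite{LS24a}. It remains only to estimate some partition sums, and this can be done with inverse branches on a slit sphere.

\subsection{Main results}

Our main goal is Theorem~\ref{thm:ldp}. We list the three theorems in the order of \cite{LS24a}. Notation is collected in Section~\ref{sec:notation}.

\subsubsection*{Upper semi-continuity of entropy}
For $\mu\in\cM(S^2,f)$ put
\[
\overline h(\mu):=\inf_{\cG\ni\mu}\ \sup\{h_\nu(f):\nu\in\cG\cap\cM(S^2,f)\},
\]
where $\cG$ runs over the open neighborhoods of $\mu$.

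\begin{theorem}\label{thm:usc}
If $f$ is an expanding Thurston map and $\mu\in\cM(S^2,f)$, then
\[
\overline h(\mu)=h_\mu(f)+\int\log\deg_f\dd\mu .
\]
In particular, the entropy map of $f$ is upper semi-continuous exactly when no critical point of $f$ is periodic.
\end{theorem}

The second assertion is \cite[Theorem~1.1]{LS24a}, one direction of which goes back to \cite{Li15}. The inequality ``$\geq$'' for the measure on a critical cycle is also in \cite{LS24a}. The formula itself seems to be new.

\subsubsection*{Entropy density of ergodic measures}
The next statement is \cite[Theorem~1.2]{LS24a}.

\begin{theorem}\label{thm:dense}
If $f$ is an expanding Thurston map and $\mu\in\cM(S^2,f)$, then there are ergodic measures $\nu_k\in\cM(S^2,f)$ with $\nu_k\to\mu$ and $h_{\nu_k}(f)\to h_\mu(f)$.
\end{theorem}

\subsubsection*{Level-2 large deviation principles}
Borel probability measures $\xi_n$ on a space $\mathcal X$ satisfy a \emph{large deviation principle} with a lower semi-continuous \emph{rate function} $I\colon\mathcal X\to[0,+\infty]$ if
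\[
\liminf_{n\to\infty}\frac1n\log\xi_n(\cG)\geq-\inf_{\cG}I
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac1n\log\xi_n(\cK)\leq-\inf_{\cK}I
\]
for all open sets $\cG$ and all closed sets $\cK$.

\begin{theorem}\label{thm:ldp}
Let $f$ be an expanding Thurston map, let $\phi\colon S^2\to\R$ be H\"older continuous with respect to a visual metric for $f$, and let $\mu_\phi$ be the equilibrium state of $\phi$. For $n\in\N$, choose any point $x_n\in S^2$ and any function $w_n$ on $S^2$ with $1\leq w_n\leq\deg_{f^n}$. Write $V_n(x):=\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)}$, and define probability measures on $\cP(S^2)$ by
\begin{align*}
\Theta_n&:=(V_n)_*\mu_\phi &&\text{(Birkhoff averages)},\\
\Omega_n&:=\frac{\sum_{p\in\Fix(f^n)}w_n(p)e^{S_n\phi(p)}\,\delta_{V_n(p)}}{\sum_{p\in\Fix(f^n)}w_n(p)e^{S_n\phi(p)}}&&\text{(periodic points)},\\
\Omega_n(x_n)&:=\frac{\sum_{y\in f^{-n}(x_n)}w_n(y)e^{S_n\phi(y)}\,\delta_{V_n(y)}}{\sum_{y\in f^{-n}(x_n)}w_n(y)e^{S_n\phi(y)}}&&\text{(iterated preimages)}.
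\end{align*}
Put $F_\phi(\mu):=h_\mu(f)+\int\phi\dd\mu-P(f,\phi)$ for $f$-invariant $\mu\in\cP(S^2)$, and $F_\phi(\mu):=-\infty$ for all other $\mu$. Let
\[
I_\phi(\mu):=-\inf_{\cG\ni\mu}\,\sup_{\cG}F_\phi,
\]
where $\cG$ runs over the open neighborhoods of $\mu$. If $\{\xi_n\}$ is any one of the three sequences above, then the following statements hold.
\begin{enumerate}
\item[(i)] $\{\xi_n\}$ satisfies a large deviation principle in $\cP(S^2)$ with rate function $I_\phi$.
\item[(ii)] $I_\phi$ vanishes at $\mu_\phi$ and nowhere else, and $\xi_n\to\delta_{\mu_\phi}$ in the weak$^*$ topology.
\item[(iii)] Let $\cG\subseteq\cP(S^2)$ be a convex open set that contains an invariant measure and satisfies
\begin{equation}\label{eq:segment}
(1-t)\mu+t\mu'\in\cG\qquad\text{for all }\mu\in\overline{\cG},\ \mu'\in\cG,\ t\in(0,1].
\end{equation}
Then
\[
\lim_{n\to\infty}\frac1n\log\xi_n(\cG)=\lim_{n\to\infty}\frac1n\log\xi_n(\overline{\cG})=-\inf_{\cG}I_\phi=-\inf_{\overline{\cG}}I_\phi .
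\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:convex}
This is \cite[Theorem~1.3]{LS24a}, with one necessary change. There, as in \cite[Theorem~C]{CRL11}, statement (iii) appears without condition \eqref{eq:segment}. In that form it is false for every $f$ and $\phi$; see Example~\ref{ex:convex}. The proof in \cite{LS24a} does use \eqref{eq:segment}, and quotes it from \cite[1.1, p.~38]{Sch71}. That result gives \eqref{eq:segment} when $\cG$ is the intersection of $\cP(S^2)$ with a convex open set of \emph{signed} measures, but not when $\cG$ is only relatively open. So (iii) covers all such intersections, among them the basic weak$^*$ neighborhoods. It also covers strict sublevel sets of continuous convex functions on $\cP(S^2)$.
\end{remark}

Theorem~\ref{thm:usc} makes the rate function explicit: for invariant $\mu$,
\[
I_\phi(\mu)=P(f,\phi)-h_\mu(f)-\int(\phi+\log\deg_f)\dd\mu .
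\]
Since the barycenter map is continuous, (ii) contains the equidistribution theorem of \cite{LS24a}.

\begin{corollary}
The barycenters $\int\mu\dd\Omega_n(\mu)$ and $\int\mu\dd\Omega_n(x_n)(\mu)$ converge to $\mu_\phi$ in the weak$^*$ topology.
\end{corollary}

\subsection{Strategy and organization}

Slit the sphere along an arc through the postcritical set. All inverse branches of all iterates are defined on the slit sphere, and their images are exponentially small. Labelling the branches by words gives a factor map $\pi$ from a full shift $\sigma$. Prefixing one fixed word to all labels turns the branches of a given order into a horseshoe. For H\"older $\psi$, these two constructions show that $P(f,\psi)=P(\sigma,\psi\circ\pi)$, and that this number is the growth rate of the weighted sums over preimages and over periodic points. The one further ingredient is that every periodic orbit outside the postcritical set visits a fixed compact set disjoint from the postcritical set. Theorem~\ref{thm:ldp} then follows for all three distributions at once. We need no subsystems, no invariant curves, no entropy density, and no result of \cite{LS24a}.

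Much of this has precedents. The map $\pi$ comes from a geometric coding tree in the sense of F.~Przytycki \cite{Prz85}; for such codings of Thurston maps see \cite[Chapter~9]{BM17} and \cite{DPTUZ21}. The equality of pressures was obtained in \cite{DPTUZ21} by blowing up the periodic critical points and showing that entropy does not drop. Differentiability of the pressure is proved in \cite{Li18} with transfer operators. The growth rates of the sums are found in \cite{Li18,Li15,LS24a}. We reprove what we need of these facts. The passage from pressure to large deviations follows \cite{Kif90,CRL11}. Z.~Li and H.~Zheng \cite{LZ23} combined it with a coding tree in a setting where entropy is upper semi-continuous, and theirs is the work closest in method to ours. For the Legendre transform of the pressure in the absence of upper semi-continuity, see \cite{BCMV22}. Our horseshoes play the part of the subsystems of \cite{LS24a}, and the images of our branches correspond to the pairs of tiles used there.

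Sections~\ref{sec:notation}--\ref{sec:assumptions} fix the notation and state the quoted results. Section~\ref{sec:branches} constructs the coding and the horseshoes, Section~\ref{sec:pressure} estimates the sums, and Section~\ref{sec:ldp} completes the proof of Theorem~\ref{thm:ldp}. Theorems~\ref{thm:dense} and~\ref{thm:usc} are deduced in Sections~\ref{sec:dense} and~\ref{sec:usc}.

\section{Notation}\label{sec:notation}

For a compact metric space $X$, we write $C(X)$ for the continuous real functions, with the uniform norm $\|\cdot\|$. We write $\cM(X)$ and $\cP(X)$ for the finite signed Borel measures and the Borel probability measures, with the weak$^*$ topology. If $T\colon X\to X$ is continuous, then $\cM(X,T)$ is the compact set of invariant probability measures, $\Fix(T)$ is the set of fixed points, and $S_n\psi:=\sum_{i=0}^{n-1}\psi\circ T^i$.

Given an integer $D\geq2$, let $W_n:=\{1,\dots,D\}^n$ be the set of words of length $n\geq0$, and let $\sigma$ be the shift on $\Sigma:=\{1,\dots,D\}^{\N}$. The word formed by the first $n$ letters of $\omega\in\Sigma$ is $\omega|n$, and $[u]:=\{\omega:\omega|n=u\}$ for $u\in W_n$. Two sequences that first differ in the $k$-th letter are at distance $2^{-k}$.

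We write $a\lesssim b$ if $a\leq Cb$ with a constant $C$ that is independent of $n$ and of the points, words, and weights involved. We write $a\asymp b$ if $a\lesssim b$ and $b\lesssim a$.

\section{Preliminaries}

\subsection{Thermodynamic formalism}\label{sub:thermo}

We use standard facts about entropy from \cite{Wal82}. The entropy map $\mu\mapsto h_\mu(T)$ is affine, and $h_\mu(T^n)=nh_\mu(T)$. The Variational Principle states that the topological pressure of $\psi\in C(X)$ is
\[
P(T,\psi)=\sup\Bigl\{h_\mu(T)+\int\psi\dd\mu:\mu\in\cM(X,T)\Bigr\}.
\]
A maximizing measure is an \emph{equilibrium state}. We also need three elementary observations.
\begin{enumerate}
\item[(a)] Let $\pi\colon\Sigma\to X$ be a continuous surjection with $\pi\circ\sigma=T\circ\pi$. Each $\mu\in\cM(X,T)$ equals $\pi_*m$ for some $m\in\cM(\Sigma,\sigma)$: take any probability measure that projects to $\mu$, and pass to a limit point of its Ces\`aro averages. Since $h_\mu(T)\leq h_m(\sigma)$, we get $P(T,\psi)\leq P(\sigma,\psi\circ\pi)$.
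\item[(b)] If $\widehat\nu$ is invariant and ergodic for $T^n$, then $\nu:=\frac1n\sum_{i=0}^{n-1}T^i_*\widehat\nu$ is invariant and ergodic for $T$, and $nh_\nu(T)=h_{\widehat\nu}(T^n)$. Indeed, the systems $(T^n,T^i_*\widehat\nu)$ are factors of one another, so they have equal entropy. They also give a $T$-invariant set the same measure, which is $0$ or $1$.
\item[(c)] By Poincar\'e recurrence, every atom of an invariant measure is periodic. All points of its orbit have the same mass.
\end{enumerate}

The entropy map of $\sigma$ is upper semi-continuous \cite[Theorem~8.2]{Wal82}. The next theorem is classical; see \cite[Chapter~1]{Bow75} and \cite[Chapters~3 and~4]{PP90}.

\begin{theorem}[R.~Bowen, D.~Ruelle]\label{thm:shift}
Let $\theta,\theta_1,\dots,\theta_\ell\colon\Sigma\to\R$ be H\"older continuous.
\begin{enumerate}
\item[(i)] The potential $\theta$ has an ergodic equilibrium state $m_\theta$ such that
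\[
m_\theta([u])\asymp e^{S_n\theta(\omega)-nP(\sigma,\theta)}\qquad\text{for }u\in W_n,\ \omega\in[u].
\]
\item[(ii)] The function $t\mapsto P(\sigma,\theta+\sum_jt_j\theta_j)$ is differentiable on $\R^\ell$. Its partial derivatives at $0$ are $\int\theta_j\dd m_\theta$.
\end{enumerate}
\end{theorem}

\subsection{Thurston maps}

A \emph{branched covering} $f\colon S^2\to S^2$ has the form $\zeta\mapsto\zeta^k$ near each point $x$, in suitable oriented topological charts. In particular, it is an open map. The integer $k=\deg_f(x)$ is the \emph{local degree}, and $x$ is \emph{critical} if $k\geq2$. Local degrees multiply under composition, and their sum over any fiber is $\deg f$. Let $\post f$ be the set of all images of critical points under the iterates $f^n$, $n\geq1$. Then $f^n$ is a covering map over $S^2\setminus\post f$.

The map $f$ is a \emph{Thurston map} if $\deg f\geq2$ and $\post f$ is finite. It is \emph{expanding} if, for some Jordan curve $\cC\supseteq\post f$, the diameters of the components of $S^2\setminus f^{-n}(\cC)$ tend to $0$ uniformly. In that case $\card(\post f)\geq3$ \cite[Chapter~6]{BM17}. Visual metrics \cite[Chapter~8]{BM17} induce the topology of $S^2$. The only other property of them that we use is the following; see \cite[Propositions~5.16 and~8.4]{BM17}.

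\begin{lemma}[M.~Bonk \& D.~Meyer]\label{lem:tiles}
Let $d$ be a visual metric for an expanding Thurston map $f$, and let $\cC\supseteq\post f$ be a Jordan curve. There are $C>0$ and $\Lambda>1$ such that, for all $n\geq0$, each component of $S^2\setminus f^{-n}(\cC)$ has $d$-diameter at most $C\Lambda^{-n}$.
\end{lemma}

\subsection{Legendre transforms and large deviations}

We quote two textbook results, from \cite[Chapter~I]{ET76} and \cite[Theorem~2.3.6]{DZ98} respectively.

\begin{theorem}[Fenchel--Moreau]\label{thm:FM}
Let $J\colon\cM(S^2)\to[0,+\infty]$ be convex and not identically $+\infty$. For $\psi\in C(S^2)$ put $J^*(\psi):=\sup_\mu\bigl(\int\psi\dd\mu-J(\mu)\bigr)$. Then the largest lower semi-continuous minorant of $J$ is $\mu\mapsto\sup_\psi\bigl(\int\psi\dd\mu-J^*(\psi)\bigr)$.
\end{theorem}

\begin{theorem}[G\"artner--Ellis]\label{thm:GE}
Let $\zeta_n$ be Borel probability measures on $\R^\ell$. Suppose that $\gamma(t):=\lim_n\frac1n\log\int e^{nt\cdot a}\dd\zeta_n(a)$ exists, is finite, and is differentiable on $\R^\ell$. Then $\{\zeta_n\}$ satisfies a large deviation principle with rate function $\gamma^*(a):=\sup_t(t\cdot a-\gamma(t))$.
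\end{theorem}

\section{The Assumptions}\label{sec:assumptions}

The following data are fixed for the rest of the paper.
\begin{enumerate}
\item $f$ is an expanding Thurston map of degree $D$, and $d$ is a visual metric for $f$.
\item $\cC$ is any Jordan curve containing $\post f$, and $C$ and $\Lambda$ are as in Lemma~\ref{lem:tiles}.
\item $\cH$ is the space of real functions on $(S^2,d)$ that are H\"older continuous with some exponent. It is a dense linear subspace of $C(S^2)$.
\end{enumerate}

\section{Inverse branches}\label{sec:branches}

For each component $\alpha$ of $\cC\setminus\post f$, put $U_\alpha:=(S^2\setminus\cC)\cup\alpha$. This is the complement of an arc, so it is a dense, simply connected domain. The finitely many sets $U_\alpha$ have union $S^2\setminus\post f$.

An \emph{$n$-branch} on $U_\alpha$ is a continuous map $g\colon U_\alpha\to S^2$ with $f^n\circ g=\mathrm{id}$. By covering theory there are exactly $D^n$ of them. Each is an open embedding and is determined by its value at one point, and their images partition $f^{-n}(U_\alpha)$. Every $n$-branch satisfies
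\begin{equation}\label{eq:small}
\diam g(U_\alpha)\leq2C\Lambda^{-n}.
\end{equation}
Indeed, $g$ maps each of the two components of $S^2\setminus\cC$ into a component of $S^2\setminus f^{-n}(\cC)$, and $\alpha$ lies in the closure of both.

\subsection{Coding}

Fix one of the domains $U_\alpha$ and call it $U$. For each $1$-branch $g$ on $U$, the set $g^{-1}(\cC)$ is nowhere dense in $U$. Hence we can fix a point $z\notin\cC$ whose preimages $z_1,\dots,z_D$ under $f$ all lie outside $\cC$.

Let $g_\emptyset$ be the identity on $U$. Given an $n$-branch $g_u$ on $U$ with $u\in W_n$, let $g_{uj}$ be the $(n+1)$-branch with $g_{uj}(z)=g_u(z_j)$. The set $f^{-n-1}(z)$ is the disjoint union of the sets $f^{-n}(z_j)$. So, by induction, the maps $g_u$ with $u\in W_n$ list each $n$-branch on $U$ exactly once. Thus the points $z_u:=g_u(z)$ list $f^{-n}(z)$. Moreover,
\begin{equation}\label{eq:shift}
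f\circ g_{iu}=g_u\qquad\text{for each letter $i$ and each word $u$.}
\end{equation}
This is clear for the empty word. If it holds for $u$, then $f(g_{iuj}(z))=f(g_{iu}(z_j))=g_u(z_j)=g_{uj}(z)$, so it holds for $uj$.

\begin{lemma}\label{lem:coding}
The formula $\pi(\omega):=\lim_nz_{\omega|n}$ defines a H\"older continuous surjection $\pi\colon\Sigma\to S^2$ with $f\circ\pi=\pi\circ\sigma$. There is $C_1\geq2C$ such that the sets $Y_u:=g_u(U)\cup\pi([u])$ satisfy
\begin{equation}\label{eq:Y}
\diam Y_u\leq C_1\Lambda^{-n}\qquad\text{for }u\in W_n .
\end{equation}
\end{lemma}

\begin{proof}
For $u\in W_n$, both $z_u$ and $z_{uj}$ lie in $g_u(U)$, so $d(z_u,z_{uj})\leq2C\Lambda^{-n}$. Summing a geometric series shows that the limit exists and that \eqref{eq:Y} holds. Hence $\pi$ is H\"older continuous, and \eqref{eq:shift} gives $f\circ\pi=\pi\circ\sigma$. Since $f$ is open, the set $f^{-n}(U)=\bigcup_{u\in W_n}g_u(U)$ is dense. By \eqref{eq:Y}, it lies within $C_1\Lambda^{-n}$ of the compact set $\pi(\Sigma)$. Letting $n\to\infty$ gives $\pi(\Sigma)=S^2$.
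\end{proof}

Let $Y$ be either $Y_u$ with $u\in W_n$, or the image of an $n$-branch on some $U_\alpha$. Since $f(Y_{iu})=Y_u$, and since $f$ composed with a $k$-branch is a $(k-1)$-branch, we have $\diam f^i(Y)\leq C_1\Lambda^{i-n}$ for $0\leq i\leq n$. So each $\psi\in\cH$ has a constant $K_\psi$, independent of $n$ and $Y$, with
\begin{equation}\label{eq:distortion}
|S_n\psi(x)-S_n\psi(y)|\leq K_\psi\qquad\text{for }x,y\in Y .
\end{equation}
Apply Theorem~\ref{thm:shift}~(i) to $\psi\circ\pi$ and sum over $u\in W_n$. With \eqref{eq:distortion}, this gives
\begin{equation}\label{eq:Z}
Z_n(\psi):=\sum_{u\in W_n}e^{S_n\psi(z_u)}\asymp e^{nP(\sigma,\psi\circ\pi)} .
\end{equation}

\subsection{Horseshoes}

\begin{lemma}\label{lem:horseshoe}
There is $N\in\N$ such that $f^N(U)=S^2$ and the following hold for all $n\in\N$.
\begin{enumerate}
\item[(i)] For each $u\in W_n$ there is $p_u\in\Fix(f^{n+N})$ with $f^N(p_u)\in g_u(U)$.
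\item[(ii)] For each probability vector $(q_u)_{u\in W_n}$ there is an ergodic $\nu\in\cM(S^2,f)$ such that $(n+N)h_\nu(f)=-\sum_uq_u\log q_u$ and, for all $\psi\in\cH$,
\[
\Bigl|(n+N)\int\psi\dd\nu-\sum_uq_uS_n\psi(z_u)\Bigr|\leq K_\psi+N\|\psi\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N$ so large that the closed ball $B$ of radius $2C_1\Lambda^{-N}$ about $z$ lies in $U$. Take $v\in W_N$ with $z\in\pi([v])$. For every word $u$, the set $Y_{vu}$ meets $Y_v$, so \eqref{eq:Y} gives
\[
g_{vu}(U)\subseteq B\subseteq U .
\]
In particular, the compact set $f^N(B)$ contains $f^N(g_v(U))=U$. Hence $f^N(U)\supseteq f^N(B)=S^2$.

For a sequence $(u_k)$ in $W_n$, the composition $g_{vu_1}\circ\dots\circ g_{vu_k}$ is a $k(n+N)$-branch. By \eqref{eq:small}, the images of $B$ under these compositions, which are compact and nested, shrink to a point $\iota(u_1,u_2,\dots)$. The map $\iota\colon W_n^{\N}\to B$ is continuous. It is injective, because the maps $g_{vu}$ are injective and have disjoint images. It conjugates the shift on $W_n^\N$ to the restriction of $f^{n+N}$ to its image. By \eqref{eq:shift},
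\begin{equation}\label{eq:iota}
f^N(\iota(u_1,u_2,\dots))\in g_{u_1}(U).
\end{equation}
For (i), take $p_u:=\iota(u,u,\dots)$. For (ii), let $\widehat\nu$ be the image under $\iota$ of the Bernoulli measure with weights $q_u$, and put $\nu:=\frac1{n+N}\sum_{i=0}^{n+N-1}f^i_*\widehat\nu$. Ergodicity and the entropy formula follow from Subsection~\ref{sub:thermo}~(b). Finally, $(n+N)\int\psi\dd\nu=\int S_{n+N}\psi\dd\widehat\nu$, so the estimate follows from \eqref{eq:iota} and \eqref{eq:distortion}.
\end{proof}

\section{Characterizations of topological pressures}\label{sec:pressure}

The next lemma lets us count periodic points away from the postcritical set.

\begin{lemma}\label{lem:escape}
There is a compact set $E\subseteq S^2\setminus\post f$ that meets the forward orbit of every point of $S^2\setminus\post f$.
\end{lemma}

\begin{proof}
As $f^{-1}(\post f)$ is finite, we can choose $k\in\N$ with the following property, where $r:=C_1\Lambda^{-k}$: each point of $f^{-1}(\post f)$ within distance $2r$ of $\post f$ belongs to $\post f$. Let $E$ be the union of those sets $\pi([u])$, $u\in W_k$, that miss $\post f$.

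Suppose that the orbit of $x=\pi(\omega)$ avoids $E$. Then $\pi([(\sigma^i\omega)|k])$ meets $\post f$ for every $i\geq0$. In particular, $f^i(x)$ is within $r$ of $\post f$. Also, given $n$, there is $b\in\pi([\omega|(n+k)])$ with $f^n(b)\in\post f$. For $0\leq i\leq n$ we have $d(f^i(b),f^i(x))\leq r$ by \eqref{eq:Y}, so $f^i(b)$ is within $2r$ of $\post f$. By the choice of $k$ and downward induction on $i$, we get $b\in\post f$. Since $d(x,b)\leq C_1\Lambda^{-n-k}$ and $n$ is arbitrary, $x\in\post f$.
\end{proof}

\begin{proposition}\label{prop:pressure}
Let $\psi\in\cH$. Then $P(f,\psi)=P(\sigma,\psi\circ\pi)$. Moreover, for all large $n$, all $x\in S^2$, and all weights $1\leq w_n\leq\deg_{f^n}$,
\begin{gather}
\sum_{y\in f^{-n}(x)}w_n(y)e^{S_n\psi(y)}\asymp e^{nP(f,\psi)},\label{eq:pre}\\
e^{nP(f,\psi)}\lesssim\sum_{p\in\Fix(f^n)}w_n(p)e^{S_n\psi(p)}\lesssim n\,e^{nP(f,\psi)}.\label{eq:per}
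\end{gather}
\end{proposition}

\begin{proof}
Write $Z_n:=Z_n(\psi)$.

\smallskip
\emph{Pressure.} Apply Lemma~\ref{lem:horseshoe}~(ii) with $q_u:=e^{S_n\psi(z_u)}/Z_n$. The Variational Principle gives
\[
(n+N)P(f,\psi)\geq\log Z_n-K_\psi-N\|\psi\| .
\]
By \eqref{eq:Z}, $P(f,\psi)\geq P(\sigma,\psi\circ\pi)$. The reverse inequality is in Subsection~\ref{sub:thermo}~(a). Hence $Z_n\asymp Z_{n-N}\asymp e^{nP(f,\psi)}$.

\smallskip
\emph{Iterated preimages.} The function $x\mapsto\sum_{y\in f^{-n}(x)}\deg_{f^n}(y)e^{S_n\psi(y)}$ is continuous, by the local form of a branched covering. On the dense set $U$ it equals $\sum_{u\in W_n}e^{S_n\psi(g_u(x))}$, which is at most $e^{K_\psi}Z_n$. This proves the upper bound in \eqref{eq:pre}. For the lower bound, write $x=f^N(x')$ with $x'\in U$. The points $g_u(x')$, $u\in W_{n-N}$, are distinct elements of $f^{-n}(x)$. By \eqref{eq:distortion}, they contribute $\gtrsim Z_{n-N}$.

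\smallskip
\emph{Periodic points.} The points $p_u$, $u\in W_{n-N}$, of Lemma~\ref{lem:horseshoe}~(i) are distinct fixed points of $f^n$. By \eqref{eq:distortion}, they contribute $\gtrsim Z_{n-N}$. This proves the lower bound in \eqref{eq:per}.

For the upper bound, a point $p\in\Fix(f^n)\cap\post f$ belongs to $f^{-n}(p)$, so by \eqref{eq:pre} it contributes $\lesssim Z_n$. There are at most $\card(\post f)$ such points. Every other $p\in\Fix(f^n)$ has $\deg_{f^n}(p)=1$, and its orbit meets the set $E$ of Lemma~\ref{lem:escape}. This orbit has at most $n$ points, and $S_n\psi$ is constant on it. So it suffices to show that
\begin{equation}\label{eq:E}
\sum_{p\in\Fix(f^n)\cap E}e^{S_n\psi(p)}\lesssim Z_n .
\end{equation}

By compactness, there is $\lambda>0$ such that each open ball of radius $\lambda$ centered in $E$ lies in some $U_\alpha$. Assume that $2C\Lambda^{-n}<\lambda$. To each $p\in\Fix(f^n)\cap E$ assign an $\alpha$ such that $U_\alpha$ contains the $\lambda$-ball about $p$, together with the $n$-branch $g$ on $U_\alpha$ that fixes $p$. By \eqref{eq:small}, $g(U_\alpha)\subseteq U_\alpha$. Thus the iterate $g^k$ is a $kn$-branch, and its image shrinks to $p$ as $k\to\infty$. So $p$ is the only fixed point of $g$, and the assignment $p\mapsto(\alpha,g)$ is injective.

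Now $z$ lies in every $U_\alpha$, and $S_n\psi(p)\leq S_n\psi(g(z))+K_\psi$. For fixed $\alpha$, the points $g(z)$ list $f^{-n}(z)$. Hence the sum in \eqref{eq:E} is at most $\card(\post f)\,e^{K_\psi}Z_n$.
\end{proof}

In particular, $P(f,0)=\log D$. Also, each set $\Fix(f^n)$ is finite, since it lies in $\Fix(f^{kn})$ for all $k$, and it is non-empty, since it contains $\pi(1,1,\dots)$.

\section{Large deviation principles}\label{sec:ldp}

\subsection{Proof of large deviation principles}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Put $\Gamma(\psi):=P(f,\phi+\psi)-P(f,\phi)$ and $m:=m_{\phi\circ\pi}$. By Proposition~\ref{prop:pressure} and Theorem~\ref{thm:shift}~(ii), $\Gamma$ is differentiable on every finite-dimensional subspace of $\cH$, and
\begin{equation}\label{eq:derivative}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\Gamma(t\psi)=\int\psi\dd(\pi_*m)\qquad\text{for }\psi\in\cH .
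\end{equation}

\smallskip
\emph{Step 1: The rate function.} Extend $-F_\phi$ by $+\infty$ to a function $J$ on $\cM(S^2)$. It is convex because entropy is affine. By the Variational Principle, $J\geq0$ and $J^*=\Gamma$. By definition, $I_\phi$ is the restriction to $\cP(S^2)$ of the largest lower semi-continuous minorant of $J$. Since $\Gamma$ is $1$-Lipschitz and $\cH$ is dense, Theorem~\ref{thm:FM} gives
\begin{equation}\label{eq:legendre}
I_\phi(\mu)=\sup_{\psi\in\cH}\Bigl(\int\psi\dd\mu-\Gamma(\psi)\Bigr).
\end{equation}
In particular, $I_\phi$ is convex and lower semi-continuous, and $0\leq I_\phi\leq-F_\phi$.

\smallskip
\emph{Step 2: Uniqueness of the minimizer.} If $I_\phi(\mu)=0$, then $t\int\psi\dd\mu\leq\Gamma(t\psi)$ for all $t\in\R$ and $\psi\in\cH$, with equality at $t=0$. By \eqref{eq:derivative}, this forces $\mu=\pi_*m$. As $F_\phi(\mu_\phi)=0$, we conclude that $\mu_\phi=\pi_*m$ and that this is the only zero of $I_\phi$.

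\smallskip
\emph{Step 3: Laplace transforms.} We claim that, for each of the three sequences,
\begin{equation}\label{eq:laplace}
\lim_{n\to\infty}\frac1n\log\int\exp\Bigl(n\int\psi\dd\mu\Bigr)\dd\xi_n(\mu)=\Gamma(\psi)\qquad\text{for }\psi\in\cH .
\end{equation}
For $\Omega_n(x_n)$ and $\Omega_n$, the integral is the quotient of the sums in \eqref{eq:pre} or \eqref{eq:per} for the potentials $\phi+\psi$ and $\phi$. So Proposition~\ref{prop:pressure} applies. For $\Theta_n$, Step~2, Theorem~\ref{thm:shift}~(i), and \eqref{eq:distortion} show that the integral equals
\[
\sum_{u\in W_n}\int_{[u]}e^{(S_n\psi)\circ\pi}\dd m\asymp e^{-nP(f,\phi)}Z_n(\phi+\psi)\asymp e^{n\Gamma(\psi)} .
\]

\smallskip
\emph{Step 4: Upper bound.} Let $\cK$ be closed, and let $a<\inf_{\cK}I_\phi$. By \eqref{eq:legendre} and compactness, $\cK$ is covered by finitely many sets $\{\mu:\int\psi\dd\mu>\Gamma(\psi)+a\}$ with $\psi\in\cH$. By \eqref{eq:laplace} and Markov's inequality, each of them has $\xi_n$-measure at most $e^{-na+o(n)}$. This gives the upper bound.

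\smallskip
\emph{Step 5: Lower bound.} Let $\cG$ be open, and let $\mu\in\cG$. Since $\cH$ is dense, there are $\psi_1,\dots,\psi_\ell\in\cH$ and an open set $O\subseteq\R^\ell$ with $\mu\in\Psi^{-1}(O)\subseteq\cG$, where $\Psi(\nu):=(\int\psi_j\dd\nu)_{j=1}^\ell$. By \eqref{eq:laplace}, Theorem~\ref{thm:GE} applies to $\Psi_*\xi_n$ with $\gamma(t)=\Gamma(\sum_jt_j\psi_j)$. Using \eqref{eq:legendre}, we get
\[
\liminf_{n\to\infty}\frac1n\log\xi_n(\cG)\geq-\gamma^*(\Psi(\mu))\geq-I_\phi(\mu).
\]
This proves (i).

\smallskip
\emph{Step 6: The remaining assertions.} If $\cK$ is closed and misses $\mu_\phi$, then $\inf_{\cK}I_\phi>0$ by Step~2 and lower semi-continuity. So $\xi_n(\cK)\to0$ by Step~4, which completes (ii).

Let $\cG$ be as in (iii), and let $\mu'\in\cG$ be invariant, so that $I_\phi(\mu')<+\infty$. For $\mu\in\overline{\cG}$ and $t\in(0,1)$, condition \eqref{eq:segment} and convexity give $\inf_{\cG}I_\phi\leq(1-t)I_\phi(\mu)+tI_\phi(\mu')$. Letting $t\to0$ yields $\inf_{\cG}I_\phi=\inf_{\overline{\cG}}I_\phi$. The two limits now follow from the lower bound for $\cG$ and the upper bound for $\overline{\cG}$.
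\end{proof}

\subsection{Convex open sets}

We show that \eqref{eq:segment} cannot be omitted from Theorem~\ref{thm:ldp}~(iii).

\begin{example}\label{ex:convex}
Let $p$ be a fixed point of $f$. The measure $\mu_\phi=\pi_*m$ has full support. So there are an open ball $B$ about $p$ and $\varepsilon>0$ with $\mu_\phi(\overline B)<1-2\varepsilon$.

There are only countably many periodic points, so we can choose a dense sequence $(a_j)_{j\in\N}$ of non-periodic points. As a closed ball about $a_j$ shrinks, its $\nu$-measure decreases to $0$ for every invariant $\nu$, by Subsection~\ref{sub:thermo}~(c). This measure is upper semi-continuous in $\nu$, so by Dini's theorem the convergence is uniform on $\cM(S^2,f)$. Hence there are open balls $B_j$ about $a_j$ with $\nu(B_j)\leq2^{-j}\varepsilon$ for all invariant $\nu$. Put
\[
O:=B\cup\bigcup_{j\in\N}B_j,\qquad\cG:=\{\nu\in\cP(S^2):\nu(O)>1-\varepsilon\}.
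\]

The set $\cG$ is convex and contains the invariant measure $\delta_p$. It is open in $\cP(S^2)$ because $O$ is open, and dense because $O$ is dense. Every invariant $\nu\in\cG$ lies in the closed set $\{\nu:\nu(\overline B)\geq1-2\varepsilon\}$, which misses $\mu_\phi$. Since $I_\phi=+\infty$ off $\cM(S^2,f)$, it follows that
\[
\inf_{\cG}I_\phi>0=\inf_{\overline{\cG}}I_\phi .
\]
The limit formula can fail for $\cG$ itself, too. If $x$ lies outside the meager set $\bigcup_{i\geq0}f^i(S^2\setminus O)$ and $x_n=x$, then $\Omega_n(x_n)(\cG)=1$ for all $n$.
\end{example}

\section{Entropy density}\label{sec:dense}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Fix $\psi_1,\dots,\psi_\ell\in\cH$ and $\varepsilon>0$. Let $\cG$ be the set of $\nu\in\cP(S^2)$ with $|\int\psi_j\dd\nu-\int\psi_j\dd\mu|<\varepsilon$ for all $j$, and put $A_n:=\{u\in W_n:V_n(z_u)\in\cG\}$. Apply the lower bound of Theorem~\ref{thm:ldp} to $\Omega_n(z)$, with $\phi=0$ and $w_n=1$. Since $\Omega_n(z)(\cG)=D^{-n}\card A_n$, we get
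\[
\liminf_{n\to\infty}\frac1n\log\card A_n\geq\log D-I_0(\mu)\geq h_\mu(f).
\]
So, for large $n$, we can choose non-empty sets $A_n'\subseteq A_n$ with $\frac1n\log\card A_n'\to h_\mu(f)$. Apply Lemma~\ref{lem:horseshoe}~(ii) to the uniform distribution on $A'_n$. It gives ergodic measures $\nu_n$ with $h_{\nu_n}(f)\to h_\mu(f)$ and $\limsup_n|\int\psi_j\dd\nu_n-\int\psi_j\dd\mu|\leq\varepsilon$ for all $j$. The theorem follows, because $\cH$ is dense and $\cP(S^2)$ is metrizable.
\end{proof}

\section{Upper semi-continuity}\label{sec:usc}

Put $L(\mu):=\int\log\deg_f\dd\mu$. The next lemma bounds the loss of entropy under $\pi$. It counts preimages along an itinerary, in the spirit of \cite{MP77} and \cite[Section~3]{DPTUZ21}.

\begin{lemma}\label{lem:drop}
If $m\in\cM(\Sigma,\sigma)$ and $\mu=\pi_*m$, then $h_m(\sigma)\leq h_\mu(f)+L(\mu)$.
\end{lemma}

\begin{proof}
Fix $k\in\N$, and put $r:=C_1\Lambda^{-k}$. Let $\cA$ be a finite partition of $S^2$ into non-empty Borel sets of diameter at most $r$. For $A\in\cA$, let $M(A)\in\{1,\dots,D\}$ be the largest number of points in the closed $r$-neighborhood of $A$ that have the same image under $f$.

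Consider an element $\bigcap_{i=0}^{n-1}f^{-i}(A_i)$ of the partition $\cA^n:=\bigvee_{i=0}^{n-1}f^{-i}(\cA)$. Suppose that $u\in W_{n+k}$ and that $\pi([u])$ meets this element. By \eqref{eq:Y}, the point $f^i(z_u)$ lies within $r$ of $A_i$ for $0\leq i<n$. There are $D^k$ possibilities for $f^n(z_u)$. Once $f^{i+1}(z_u)$ is known, there are at most $M(A_i)$ possibilities for $f^i(z_u)$. As $z_u$ determines $u$, there are at most $D^k\prod_{i=0}^{n-1}M(A_i)$ such words $u$.

Let $H$ denote the entropy of a partition. Conditioning on $\pi^{-1}(\cA^n)$ and using the invariance of $\mu$, we obtain
\[
H_m(\{[u]:u\in W_{n+k}\})\leq H_\mu(\cA^n)+k\log D+n\sum_{A\in\cA}\mu(A)\log M(A).
\]
Divide by $n$ and let $n\to\infty$. This gives $h_m(\sigma)\leq h_\mu(f)+\int\log M(\cA(x))\dd\mu(x)$, where $\cA(x)$ is the element of $\cA$ containing $x$. Near $x$, the map $f$ is at most $\deg_f(x)$-to-one. So for each $x$ we have $M(\cA(x))\leq\deg_f(x)$ once $k$ is large. Letting $k\to\infty$ and applying Fatou's lemma completes the proof.
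\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:usc}]
Choose invariant measures $\mu_k\to\mu$ with $h_{\mu_k}(f)\to\overline h(\mu)$. Lift them to $m_k\in\cM(\Sigma,\sigma)$, and pass to a subsequence with $m_k\to m$. Then $\pi_*m=\mu$. By upper semi-continuity on the shift and Lemma~\ref{lem:drop},
\[
\overline h(\mu)\leq\limsup_{k\to\infty}h_{m_k}(\sigma)\leq h_m(\sigma)\leq h_\mu(f)+L(\mu).
\]

For the reverse inequality, note that $\overline h=\log D-I_0$ on $\cM(S^2,f)$. In particular, $\overline h$ is concave. Let $\eta_1,\dots,\eta_s$ be the invariant probability measures on the periodic orbits that contain critical points. Let $c$ be a point of the $j$-th orbit, and take $\phi=0$, $w_n=\deg_{f^n}$, and $x_n=c$ in Theorem~\ref{thm:ldp}. When $n$ is a multiple of the period of $c$, we have $V_n(c)=\eta_j$, and so
\[
\Omega_n(c)(\{\eta_j\})\geq D^{-n}\deg_{f^n}(c)=D^{-n}e^{nL(\eta_j)} .
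\]
The upper bound for the closed set $\{\eta_j\}$ gives $\overline h(\eta_j)\geq L(\eta_j)$.

By Subsection~\ref{sub:thermo}~(c), $\mu$ is a convex combination $t_0\eta_0+\sum_{j=1}^st_j\eta_j$, where $\eta_0$ is invariant and $L(\eta_0)=0$. For $j\geq1$ we have $h_{\eta_j}(f)=0$. Hence concavity gives
\[
\overline h(\mu)\geq t_0h_{\eta_0}(f)+\sum_{j=1}^st_jL(\eta_j)=h_\mu(f)+L(\mu).
\]
Finally, the entropy map is upper semi-continuous if and only if it equals $\overline h$. This means that $L$ vanishes on $\cM(S^2,f)$, that is, $s=0$.
\end{proof}

\begin{remark}
Of \cite{Li18}, we used only the existence of $\mu_\phi$, which is presupposed in the statement of Theorem~\ref{thm:ldp}. Lemma~\ref{lem:drop} reproves this as well. Let $m=m_{\phi\circ\pi}$. The measure $\pi_*m$ is ergodic and has full support, so it has no atoms, and $L(\pi_*m)=0$. Hence $h_{\pi_*m}(f)\geq h_m(\sigma)$. Since $P(f,\phi)=P(\sigma,\phi\circ\pi)$, the measure $\pi_*m$ is an equilibrium state. It is the only one by Step~2 of the proof of Theorem~\ref{thm:ldp}.
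\end{remark}

\end{document}
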